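# Multi-Stage Stochastic Facility Location: A 1.66-Approximation for Any Number of Stages

Claude

*Autonomous unpublished manuscript*

**Abstract.** In multi-stage stochastic facility location, a planner opens facilities over $k$ stages while prices and demands are gradually revealed. The approximation ratio of Swamy and Shmoys for this problem grows linearly with $k$. That dependence was later removed for set cover and vertex cover but, to our knowledge, has remained open for facility location.

We give a randomized $1.66$-approximation for every $k$, with arbitrary correlations and arbitrary scenario-dependent prices. The guarantee holds in expectation in each scenario. It also improves the ratio $2.2975$ known for two stages, and it is close to the hardness threshold $1.463$ for one stage. We view policies as allocations on a laminar family of information sets. Our allocation rule never looks ahead, so it also rounds any online fractional facility location algorithm at a loss of $1.66$.

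## 1 Introduction

Stochastic optimization with recourse asks how much to invest now when better information, and different prices, will arrive later. Facility location has been a standard test case since the first approximation algorithms in this area [RS06, SS06]. With two stages, the best ratio we know of is $2.2975$ [BS18]. With $k$ stages, Swamy and Shmoys [SS12] obtain $O(k)$. Srinivasan [Sri07] and Byrka and Srinivasan [BS18] showed that set cover and vertex cover need no such dependence on $k$, but their facility location results stop at two stages. This paper removes the dependence for facility location.

Two obstacles stand in the way. First, a fractional solution may serve a client with a sliver of a facility from each stage, so rounding the stages separately loses a factor of $k$. Second, the usual rounding algorithms cluster facilities around clients, and early facilities must be opened before we know which clients will appear.

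A related viewpoint appears in the work of Deo-Campo Vuong, Kleinberg, Prasad, Xiao and Xu [DKPXX25] on the Keychain Problem. They describe a policy as an allocation of *information sets*, constrained separately in each scenario. Two information sets interact only if one precedes the other. The sequential problem thus becomes a single static allocation problem, which is rounded once and not once per stage.

Our rounding can also be described as an allocation. Our goods are small pieces of facilities, each attached to an information set. The recipients are many parallel policies, which we call *colors*.

### 1.1 Example: Three Clinics

Three clinic sites $A,B,C$ alternate with three villages around a hexagon with unit sides. Each village is at distance $1$ from two sites and at distance $3$ from the third. A fractional plan buys half of $A$ in year one, half of $B$ in year two, and half of $C$ in year three. Rounding every half up doubles the opening cost. Independent coin flips leave the region with no clinic with probability $1/8$.

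Instead, keep two plans, red and blue. Give each new half-clinic to the plan whose nearest clinic is farther from it. Say $A$ goes to red. Then $B$ goes to blue, and $C$ is a tie, which we give to red. A coin tossed at the outset decides which plan is carried out.

Every site now opens with probability exactly $1/2$. Every village has a clinic within distance $3$ under both plans. No decision used any knowledge of later years.

### 1.2 Overview of Results and Their Applications

Section 2 shows that the rule in the example works in every metric and on every scenario tree. It loses nothing in opening cost and a factor of $3$ in connection cost. Section 3 combines the rule with independent sampling and obtains the following bounds.

| Setting | Best bound known to us | This paper |
|---|---|---|
| $k$ stages | $O(k)$ [SS12] | $1.66$ |
| Two stages | $2.2975$ [BS18] | $1.66$ |
| Two stages, per-scenario guarantee | $2.4957$ [BS18] | $1.66$ |
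| Online rounding, non-uniform opening costs | $O(\log\log\Delta)$ [LPS26] | $1.66$ |

Here $\Delta$ is the aspect ratio of the metric.

### 1.3 Related Work

For a single stage, the best ratio is $1.488$ [Li13]. No ratio below $1.463$ is possible unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$ [GK99]. Sampling facilities and keeping a backup at three times the distance goes back to Chudak and Shmoys [CS03], whose backup comes from a clustering of the clients.

The scenario-tree linear program below is the standard one [SS12]. Gupta, Pál, Ravi and Sinha [GPRS05] study multi-stage problems by boosted sampling, again with ratios that grow with $k$. The use of online rounding in multi-stage optimization appears in [Sri07, BS18, NSW25]. Lattanzi, Panigrahi and Svensson [LPS26] study online rounding for facility location, with a constant loss for uniform opening costs.

The rule "take the color whose nearest copy is farthest away" was used by Ko and Rubenstein [KR05] for replica placement in a fixed network, where it gives a factor of $3$. We apply it in one irrevocable pass down a scenario tree. We then show that its repairs can be combined with independent sampling at much less than the sum of their separate costs.

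### 1.4 Notation

We write $[N]=\{1,\dots,N\}$ and $x_+=\max\{x,0\}$. The distance from a point to the empty set is $\infty$. We treat constants such as $e^b$ as exact reals, since polynomially many bits suffice.

## 2 Multi-Stage Facility Location: Basic Settings and Preliminary Results

There is a set $F$ of facilities, a set $J$ of clients, and a metric $d$ on $F\cup J$. Uncertainty is described by a rooted tree $\mathcal O$ with $k$ levels, whose nodes are the *information sets*. A *scenario* is a root-to-leaf path. Nature draws a scenario from a known distribution and reveals one node per stage. Let $p_o$ be the probability of reaching $o$, and let $P(o)$ consist of $o$ and its ancestors.

At node $o$, the planner may open any facility $i$ at price $f_{i,o}\ge0$. Facilities stay open. Each client $j$ then pays $w_{j,o}\ge 0$ times its distance to the nearest open facility. The classical model is the case in which demands appear only at the leaves.

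A deterministic policy is a set of pairs $(i,o)$, meaning "open $i$ upon reaching $o$." Let $\mathrm{OPT}$ be the least expected cost of a policy. Relaxing this set to values $y_{i,o}\ge0$, and writing $Y_{i,o}=\sum_{o'\in P(o)}y_{i,o'}$, gives

$$
\mathrm{LP}=\min\ \sum_{o}p_o\Big(\sum_i f_{i,o}\,y_{i,o}+\sum_{i,j}w_{j,o}\,d(i,j)\,x_{i,j,o}\Big)
$$

subject to $0\le x_{i,j,o}\le Y_{i,o}$, and to $\sum_i x_{i,j,o}=1$ whenever $w_{j,o}>0$. Clearly $\mathrm{LP}\le\mathrm{OPT}$.

For a client $j$ and an information set $o$, define

$$
M_{j,o}(z)=\sum_{i:\,d(i,j)\le z}Y_{i,o},\qquad L(j,o)=\int_0^\infty\big(1-M_{j,o}(z)\big)_+\,dz .
$$

If $w_{j,o}>0$, at least $1-M_{j,o}(z)$ of the client's assignment goes farther than $z$. Integrating over $z$ gives

$$
L(j,o)\le\sum_i d(i,j)\,x_{i,j,o}. \tag{1}
$$

### 2.1 Basic Rounding as Laminar Coloring

Suppose for now that every $y_{i,o}$ is a multiple of $1/N$. Create $Ny_{i,o}$ *tokens* located at $i$ and attached to $o$. The scenarios containing $o$ form the *type set* of these tokens, and the type sets form a laminar family, as in [DKPXX25]. Any assignment of the tokens to $N$ colors yields $N$ policies. We want each of them to be good when restricted to any one scenario.

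**Proposition 1.** *Each token can be given one color so that the following holds. For every $j$ and every $o$ with $\sum_iY_{i,o}\ge1$, the distance from $j$ to the nearest token of color $c$ on $P(o)$, averaged over $c\in[N]$, is at most $3L(j,o)$.*

*Proof.* Color the tokens one at a time, from the root downward. A token attached to $o'$ sees the tokens already colored on $P(o')$. It takes a color whose nearest such token is farthest from it.

Let $r_1\le\dots\le r_N$ be the distances from $j$ to its $N$ nearest tokens on $P(o)$. Then $L(j,o)=\frac1N\sum_m r_m$. Fix $m\in[N]$.

If the $m$ nearest tokens have distinct colors, then $m$ colors appear within $r_m$ of $j$. Otherwise two of them share a color. Both lie on $P(o)$, so the later one saw the earlier one. The later token therefore found even its farthest color within distance $2r_m$. Hence all colors appear within $3r_m$ of $j$.

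In both cases the $m$-th nearest color is within $3r_m$ of $j$. Averaging over $m$ proves the claim. ∎

Following a uniformly random color opens $i$ at $o$ with probability at most $y_{i,o}$. This already gives a ratio independent of $k$. The next section drops the divisibility assumption and improves the constant.

## 3 Facility Location with Any Number of Stages

### 3.1 A Related Problem and the Main Result

**Definition 1 (Online Rounding).** An online rounding knows $F$, $J$ and $d$. Upon reaching $o$, it reads $(y_{i,o})_{i\in F}$ and irrevocably opens some facilities. It is an *$(\alpha,\beta)$-rounding* if, for every $o$ and conditioned on reaching $o$:

1. it opens each $i$ at $o$ with probability at most $\alpha\, y_{i,o}$;
2. if $\sum_iY_{i,o}\ge1$, then some facility is open with certainty, and every client $j$ has expected distance at most $\beta\,L(j,o)$ to the open facilities.

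For $b>0$, put

$$
\alpha(b)=\frac{b}{1-e^{-b}},\qquad \beta(b)=\max\Big\{\frac{3b}{e^b-1},\ 1+2e^{-b}\Big\}.
$$

Note that $1\le\beta(b)\le3$.

**Theorem 1 (Online Rounding).** *For every fixed $b>0$ and every $\varepsilon>0$, there is an $(\alpha(b)+\varepsilon,\ \beta(b)+\varepsilon)$-rounding. Its running time per stage is polynomial in $|F|$, $|J|$ and $1/\varepsilon$.*

**Theorem 2 (Multi-Stage Approximation).** *For any number of stages, a randomized algorithm running in time polynomial in the size of the instance produces a policy of expected cost at most $1.66\cdot\mathrm{LP}\le1.66\cdot\mathrm{OPT}$. In every scenario, its expected cost is at most $1.66$ times the cost of the fractional solution in that scenario.*

*Proof of Theorem 2.* Solve the linear program and apply Theorem 1 with $b=1.11$. Then $\alpha(b)<1.656$, $\;3b/(e^b-1)<1.637$, and $1+2e^{-b}<1.6592$. A small constant $\varepsilon$ keeps both factors below $1.66$. Property 1 bounds the opening cost at each node. Property 2 and (1) bound the connection cost at each node. Summing along a scenario, and then averaging over scenarios, gives both claims. ∎

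### 3.2 Proof of Theorem 1

We construct a $\big((1+\varepsilon)^2\alpha(b),\ \beta(b)+24\varepsilon\big)$-rounding for all sufficiently small $\varepsilon$. Rescaling $\varepsilon$ then gives the theorem.

We may assume that $Y_{i,o}\le1$, by discarding any mass that arrives at $i$ after its total reaches $1$. This does not increase any $y_{i,o}$ and does not change any $L(j,o)$.

#### Step 1: From Fractional Openings to Colored Tokens

Given the number $N$ of colors, set

$$
\lambda=\frac{e^b-1}{N},\qquad q=1-e^{-\lambda},\qquad \delta=\frac{\lambda}{b}.
$$

Each token represents mass $\delta$. Note that $1/\delta\le N$. Choose $N$, polynomial in $|F|$, $|J|$ and $1/\varepsilon$, so that

$$
|F|\,\delta\le\varepsilon^2
\qquad\text{and}\qquad
|J|\,|F|^2(2N+1)\,e^{-\varepsilon^4N/2}\le\varepsilon/N. \tag{2}
$$

A token may now be given to several colors. Let $D_c(v)$ be the current distance from a point $v$ to the nearest token held by color $c$. Let $U_j(z)$ be the fraction of colors with $D_c(j)>z$.

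For every client $j$ and every radius $z\in\{d(i,j):i\in F\}$, we keep a *noise counter* $W_j(z)$, initially zero. It records how far the random choices have fallen behind their expectation.

> **Protocol 1: Sample and Repair**
>
> Draw a uniform color $c^*\in[N]$ and independent uniform offsets $\omega_i\in[0,1)$.
>
> Upon reaching $o$, go through the facilities in a fixed order. At facility $i$, create tokens until the number created at $i$ so far is $\lfloor(1+\varepsilon)Y_{i,o}/\delta+\omega_i\rfloor$. Process each new token as follows.
>
> 1. **Sample.** Give the token to each color independently with probability $q$.
> 2. **Check.** For every counter with $z\ge d(i,j)$, let $U^-$ and $U^+$ be the values of $U_j(z)$ before and after sampling. Update
> $$W_j(z)\leftarrow(1-q)\,W_j(z)+U^+-(1-q)\,U^-.$$
> If some counter exceeds $\varepsilon^2$, turn on an *alarm*, which stays on forever. If the alarm is on, give the token to every color.
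> 3. **Repair.** Give the token to a color $c$ that maximizes $D_c(i)$.
>
> Open facility $i$ as soon as $c^*$ receives a token located at $i$.

The coloring does not depend on $c^*$. Each facility produces at most $2N+1$ tokens in a scenario, so the running time is polynomial.

#### Step 2: Bounding the Opening Probabilities

**Lemma 1 (The Alarm Is Rare).** *For every scenario and every choice of offsets, the alarm is turned on with probability at most $\varepsilon/N$.*

*Proof.* Once the scenario and the offsets are fixed, the sequence of token locations is deterministic. Consider the protocol with the alarm disabled. It agrees with the real protocol until the first counter exceeds $\varepsilon^2$.

Fix a counter $W_j(z)$. After its $n$-th update, its value is $W=\sum_{l=1}^n(1-q)^{n-l}\xi_l$, where

$$
\xi_l=-\frac1N\sum_{c}(B_{l,c}-q).
$$

This sum ranges over the colors with $D_c(j)>z$ just before the $l$-th update. Given the past, the $B_{l,c}$ are independent Bernoulli variables with mean $q$.

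For such a variable $B$ and any $\theta\ge0$,

$$
\ln\mathbb E\,e^{-\theta(B-q)}\le q(e^{-\theta}-1+\theta)\le q\theta^2/2 .
$$

Conditioning on one update at a time, we get for $t\ge0$

$$
\mathbb E\,e^{tW}\le\exp\Big(\frac{qt^2}{2N}\sum_{l=1}^n(1-q)^{2(n-l)}\Big)\le e^{t^2/(2N)} .
$$

Taking $t=\varepsilon^2N$ gives $\Pr[W>\varepsilon^2]\le e^{-\varepsilon^4N/2}$. There are at most $|J||F|$ counters, and each is updated at most $|F|(2N+1)$ times. A union bound and (2) complete the proof. ∎

**Lemma 2 (Opening Cost).** *Conditioned on reaching $o$, facility $i$ is opened at $o$ with probability at most $(1+\varepsilon)^2\alpha(b)\,y_{i,o}$.*

*Proof.* Since $\omega_i$ is uniform, the expected number of tokens created at $(i,o)$ is $(1+\varepsilon)y_{i,o}/\delta$. Given the offsets, $c^*$ receives any one of them with probability at most $q+\varepsilon/N+1/N$. The three terms account for sampling, the alarm and the repair. Since $q\le\lambda$,

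$$
\frac{q+(1+\varepsilon)/N}{\delta}\le b+(1+\varepsilon)\frac{b}{e^b-1}\le(1+\varepsilon)\,\alpha(b). \qquad ∎
$$

#### Step 3: One Distant Color Makes Every Nearby Repair Useful

The rest of the proof holds for every outcome of the offsets and the sampling. Fix a client $j$ and a node $o$ with $\sum_iY_{i,o}\ge1$, and consider the moment after all tokens of $o$ have been processed. Write $U$, $M$ and $L$ for $U_j$, $M_{j,o}$ and $L(j,o)$ at that moment. Define

$$
Z=\max_cD_c(j),\qquad \mu(z)=\delta\cdot\#\{\text{tokens within distance } z \text{ of } j\}.
$$

The floor in Protocol 1 loses at most one token per facility, so (2) gives

$$
\mu(z)\ge(1+\varepsilon)M(z)-\varepsilon^2. \tag{3}
$$

We use the two decreasing functions

$$
g(x)=\frac{e^b-e^{bx}}{e^b-1},\qquad u(x)=e^{-bx}g(x)=\frac{e^{b(1-x)}-1}{e^b-1}.
$$

Both equal $1$ at $x=0$ and vanish at $x=1$.

**Lemma 3 (Coverage).** *If $0\le s\le z$ and $z+2s<Z$, then*

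$$
U(z)\le e^{-b\mu(z)}\,g(\mu(s))+\varepsilon^2 .
$$

*Proof.* If no facility is within distance $z$ of $j$, then $\mu(s)=\mu(z)=0$ and the claim is trivial. Otherwise let $W$ be the counter for the largest radius $d(i,j)\le z$.

Number the tokens within distance $z$ of $j$ as $1,\dots,n$, in order of arrival. No other token affects $U_j(z)$ or $W$. Since $Z>z$, none of these tokens was given to every color. So all of them were processed with the alarm off, and the final value of $W$ is at most $\varepsilon^2$.

We follow the difference $V=U_j(z)-W$, which starts at $1$. By the update rule, sampling and checking one of these tokens multiplies $V$ by exactly $1-q=e^{-\lambda}$. A repair never increases $V$.

Now consider a token at a facility $i$ with $d(i,j)\le s$. Distances only decrease over time. At the moment of this token's repair, some color is therefore at distance at least $Z$ from $j$, and hence at least $Z-s$ from $i$. The chosen color $c$ is at least as far from $i$, so

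$$
D_c(j)\ge D_c(i)-s\ge Z-2s>z .
$$

After the repair, $D_c(j)\le s\le z$. This repair thus lowers $V$ by $1/N$.

Let $l_1<\dots<l_m$ be the indices of the tokens within distance $s$ of $j$. Since $l_h\ge h$, the final value of $V$ satisfies

$$
V\le e^{-\lambda n}\Big(1-\frac1N\sum_{h=1}^m e^{\lambda l_h}\Big)\le e^{-\lambda n}\Big(1-\frac{e^{\lambda m}-1}{\lambda N}\Big).
$$

Substituting $\lambda n=b\mu(z)$, $\lambda m=b\mu(s)$ and $\lambda N=e^b-1$ turns the right side into $e^{-b\mu(z)}g(\mu(s))$. Finally, $U(z)=V+W$. ∎

**Lemma 4 (No Color Is Left Out).** *Let $R$ be the smallest radius with $M(R)\ge1-\varepsilon/2$. Then $Z\le3R\le6L/\varepsilon$.*

*Proof.* For $z<R$ we have $1-M(z)>\varepsilon/2$, so $R\le2L/\varepsilon$. By (3), $\mu(R)\ge1+\varepsilon/4$ when $\varepsilon\le1/6$. If $Z>3R$, then Lemma 3 with $s=z=R$ gives

$$
0\le U(R)\le u(1+\varepsilon/4)+\varepsilon^2 .
$$

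Since $u(1)=0$ and $u'(1)<0$, the right side is negative for all sufficiently small $\varepsilon$. This is a contradiction. ∎

In particular, every color holds a token, so some facility is open with certainty.

#### Step 4: From Coverage to Connection Cost

We will pair each radius $s<Z/3$ with the radius $Z-2s$. The next inequality bounds the cost of one such pair.

**Lemma 5 (Pairing Inequality).** *For $0\le x\le x'\le1$,*

$$
u(x)+2e^{-bx'}g(x)\le\beta(b)\big[(1-x)+2(1-x')\big].
$$

*Proof.* The left side is convex in $x'$ and the right side is linear in $x'$. It suffices to check $x'=x$ and $x'=1$.

At $x'=x$, the left side is $3u(x)$. The function $u$ is convex with $u(0)=1$ and $u(1)=0$, so $u(x)\le1-x$. The inequality follows because $\beta(b)\ge1$.

At $x'=1$, put $v=1-x$. The left side equals $\varphi(v)/(e^b-1)$, where

$$
\varphi(v)=e^{bv}+1-2e^{-bv}.
$$

We have $\varphi(0)=0$ and $\varphi'''>0$. Hence $\varphi(v)/v=\int_0^1\varphi'(tv)\,dt$ is convex in $v$, and its maximum over $[0,1]$ is attained at an endpoint. The endpoint values are

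$$
\varphi'(0)=3b\qquad\text{and}\qquad\varphi(1)=(e^b-1)(1+2e^{-b}).
$$

Thus $\varphi(v)/(e^b-1)\le\beta(b)\,v$, as required. ∎

**Lemma 6 (Connection Cost).** $\displaystyle\frac1N\sum_cD_c(j)\le(\beta(b)+24\varepsilon)\,L$.

*Proof.* Let $\bar\mu=\min\{\mu,1\}$. Lemma 3 remains true with $\bar\mu$ in place of $\mu$. Indeed, if $\mu(s)\le1$, the replacement can only increase the bound. If $\mu(s)>1$, the original bound is below $\varepsilon^2$ and the new one equals $\varepsilon^2$.

Take $s\in(0,Z/3)$ at which the step function $\mu$ is continuous. This excludes only finitely many values. Apply Lemma 3 to the radii $(s,s)$, and then to $(s',Z-2s)$ with $s'$ slightly below $s$. We obtain

$$
U(s)\le u(\bar\mu(s))+\varepsilon^2,\qquad U(Z-2s)\le e^{-b\bar\mu(Z-2s)}g(\bar\mu(s))+\varepsilon^2. \tag{4}
$$

Since $\bar\mu(s)\le\bar\mu(Z-2s)$, Lemma 5 applies and gives

$$
\begin{aligned}
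\frac1N\sum_cD_c(j)=\int_0^ZU(z)\,dz&=\int_0^{Z/3}\big[U(s)+2U(Z-2s)\big]\,ds\\
&\le\beta(b)\int_0^{Z/3}\big[(1-\bar\mu(s))+2(1-\bar\mu(Z-2s))\big]\,ds+\varepsilon^2Z\\
&=\beta(b)\int_0^Z(1-\bar\mu(z))\,dz+\varepsilon^2Z .
\end{aligned}
$$

By (3), $1-\bar\mu(z)\le(1-M(z))_++\varepsilon^2$. The last line is therefore at most $\beta(b)L+4\varepsilon^2Z$. Lemma 4 gives $4\varepsilon^2Z\le24\varepsilon L$. ∎

The color $c^*$ is uniform and independent of the coloring. Lemmas 4 and 6 therefore give Property 2 of Definition 1, and Lemma 2 gives Property 1. This proves Theorem 1. ∎

### 3.3 Beyond Theorem 2: Applications and Generalizations

#### 3.3.1 An Application to Online Facility Location

Protocol 1 never reads prices, demands or probabilities, and it never looks beyond the current information set. It can therefore be attached to any source of fractional solutions.

**Corollary 1.** *Consider online facility location on a known finite metric, with arbitrary opening costs and an oblivious adversary. A fractional algorithm whose opening variables never decrease can be converted into a randomized integral algorithm whose expected cost is at most $1.66$ times as large. The overhead is polynomial.*

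*Proof.* Fix the input and the random choices of the fractional algorithm. Its run is a tree with one scenario, in which $y_{i,o}$ is the increase of the $i$-th opening variable at step $o$. Apply Theorem 1 with $b=1.11$, together with (1). ∎

In particular, any guarantee for such a fractional algorithm, including a guarantee relative to predictions, carries over to integral solutions at a constant loss.

#### 3.3.2 Generalization to Black-Box Priors

The same argument applies when the tree is too large to list. Suppose a procedure outputs feasible fractional openings stage by stage, at expected fractional cost at most $\rho\cdot\mathrm{OPT}$. Protocol 1 then yields expected cost at most $1.66\rho\cdot\mathrm{OPT}$.

For fixed $k$ and polynomially bounded price inflation, Swamy and Shmoys [SS12] solve the linear program to within $1+\varepsilon$, with high probability, from conditional samples. The ratio is thus independent of $k$ in their model as well, although the sampling time still depends on $k$.

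#### 3.3.3 Generalization to Penalties

**Proposition 2.** *Theorem 2 also holds if each unit of demand may be rejected at a finite penalty $\pi_{j,o}\ge 0$.*

*Proof.* Add a rejection variable for each $(j,o)$ to the linear program. Fix $(j,o)$ and write $\pi=\pi_{j,o}$. As in (1), the fractional cost of a unit of demand is at least $L^\pi=\int_0^\pi(1-M(z))_+\,dz$. Its cost averaged over the colors is $\int_0^{Z'}U(z)\,dz$, where $Z'=\min\{Z,\pi\}$. Lemma 3 did not use the assumption $\sum_iY_{i,o}\ge1$.

If $M(z)<1-\varepsilon/2$ for all $z<\pi$, then $Z'\le\pi\le2L^\pi/\varepsilon$. Otherwise $R<\pi$, and the proof of Lemma 4 gives $Z'\le3R\le6L^\pi/\varepsilon$.

Now repeat the proof of Lemma 6 on $[0,Z']$. If both $s$ and $Z-2s$ lie in this interval, use Lemma 5. For the remaining radii $s<Z/3$ in the interval, use the first inequality of (4) and $u(x)\le1-x$. This also covers the case $Z=\infty$. The resulting bound is $\beta(b)L^\pi+4\varepsilon^2Z'\le(\beta(b)+24\varepsilon)L^\pi$. ∎

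## 4 Concluding Discussions and Future Directions

The number of stages does not affect the approximability of facility location by more than a small constant factor. The best possible ratio lies between $1.463$, under the assumption of [GK99], and $1.66$. The integrality gap of the scenario-tree relaxation is at most $1.66$ at every depth.

We do not determine the exact constant. In our analysis, a client equidistant from all its facilities receives no direct benefit from the repair step, and this accounts for the term $1+2e^{-b}$. A rule that randomizes among nearly farthest colors might do better.

**Open Question 1 (The Exact Ratio).** Is multi-stage facility location strictly harder to approximate than its single-stage version?

Our rounding handles trees of any size, so for succinct priors the remaining difficulty is finding the fractional solution.

**Open Question 2 (Succinct Priors).** If prices and demands follow an explicitly given Markov chain, can a constant ratio be achieved in time polynomial in $k$?

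## References

- **[BS18]** J. Byrka and A. Srinivasan. Approximation algorithms for stochastic and risk-averse optimization. *SIAM J. Discrete Math.*, 2018.
- **[CS03]** F. Chudak and D. Shmoys. Improved approximation algorithms for the uncapacitated facility location problem. *SIAM J. Comput.*, 2003.
- **[DKPXX25]** R. N. Deo-Campo Vuong, R. Kleinberg, A. Prasad, E. Xiao, and H. Xu. The Keychain Problem: On minimizing the opportunity cost of uncertainty. arXiv preprint, 2025.
- **[GK99]** S. Guha and S. Khuller. Greedy strikes back: Improved facility location algorithms. *J. Algorithms*, 1999.
- **[GPRS05]** A. Gupta, M. Pál, R. Ravi, and A. Sinha. What about Wednesday? Approximation algorithms for multistage stochastic optimization. *APPROX*, 2005.
- **[KR05]** B.-J. Ko and D. Rubenstein. Distributed self-stabilizing placement of replicated resources in emerging networks. *IEEE/ACM Trans. Networking*, 2005.
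- **[Li13]** S. Li. A 1.488 approximation algorithm for the uncapacitated facility location problem. *Information and Computation*, 2013.
- **[LPS26]** S. Lattanzi, D. Panigrahi, and O. Svensson. Online rounding and learning augmented algorithms for facility location. *ICLR*, 2026.
- **[NSW25]** J. Naor, A. Srinivasan, and D. Wajc. Online dependent rounding schemes for bipartite matchings, with applications. *SODA*, 2025.
- **[RS06]** R. Ravi and A. Sinha. Hedging uncertainty: Approximation algorithms for stochastic optimization problems. *Math. Programming*, 2006.
- **[Sri07]** A. Srinivasan. Approximation algorithms for stochastic and risk-averse optimization. *SODA*, 2007.
- **[SS06]** D. Shmoys and C. Swamy. An approximation scheme for stochastic linear programming and its application to stochastic integer programs. *J. ACM*, 2006.
- **[SS12]** C. Swamy and D. Shmoys. Sampling-based approximation algorithms for multistage stochastic optimization. *SIAM J. Comput.*, 2012. Preliminary version in *FOCS*, 2005.
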